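# Hadron-jet azimuthal correlations in electroproduction to all orders in the rapidity gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the large-gap corrections to the correlation between a forward hadron and the most backward jet in electroproduction, an observable known so far at next-to-leading order. The result has complete next-to-leading logarithmic accuracy when the photon virtuality is small compared with the jet transverse momentum. Its leading logarithms are exact in $Q^2$. At leading logarithmic accuracy we obtain in closed form the large-gap ratio of $\langle\cos(\pi-\phi)\rangle$ in electroproduction to its value in hadron collisions. We prove that this ratio is below one, and that it falls with $Q^2$ if the longitudinal photon component is large enough. For purely transverse photons it is not monotonic, and for purely longitudinal photons it changes sign.

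## 1 Introduction

Two jets separated by a large rapidity interval $\Delta$ were proposed by Mueller and Navelet [1] as a probe of the BFKL series [2] in powers of $\alpha_s\Delta$. Their azimuthal correlation [3] has been measured at the Tevatron and at the LHC [4].

For hadron collisions the theory has reached next-to-leading logarithmic (NLL) accuracy. The kernel [5], the jet vertex [6,7] and the hadron vertex [8] are known at next-to-leading order (NLO). They have been combined for jet-jet [9,10] and hadron-jet [11] correlations. Experiments select the two jets that are farthest apart, and the resulting NLL correction was pointed out in [12].

In deep inelastic scattering (DIS), resummed predictions exist for the angle between the electron and a forward jet [13]. Aurenche, Basu and Fontannaz [14] proposed instead the angle $\phi$ between a forward pion and the most backward jet. They computed it at NLO, with direct and resolved photons, and found a decorrelation that is stronger than in $p\bar p$ collisions and grows with $Q^2$. In their last gap bin the higher-order direct term is twenty times the Born term. This is because gluon exchange first appears at that order, so the dominant direct mechanism is known only in its lowest approximation. We know of no resummed prediction for this observable.

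We supply one here, eq. (3.8), and use it to test the two findings of [14] to all orders. Several ingredients are taken from earlier work:

- The subtraction of the lowest-order resolved term follows [15].
- The photon wave functions are standard [16].
- Integrals equivalent to our eq. (3.5) were computed for heavy-quark photoproduction in [17].

The new results are the resummed cross section for electroproduction and the statements (3.11)–(3.16) on the correlation.

Sect. 2 recalls the hadronic formula and adapts it to the most backward jet. Sect. 3 treats DIS, and Sect. 4 concludes.

## 2 Azimuthal correlations in hadron collisions

The forward hadron has transverse momentum $p$ and a fraction $x_h$ of the light-cone momentum of the proton. The jet has transverse momentum $k$ and a fraction $z$ of the other beam. At collision energy $W$ the gap is $\Delta=\ln(x_hzW^2/pk)$. Jets are defined by the $k_\perp$ algorithm with radius $R$ and threshold $k_0$. We drop terms of order $R^2$, as in [7], and take quarks to be massless. We study

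$$
C_n=\int d\phi\,\cos n(\pi-\phi)\,\frac{d\sigma}{d\eta_h\,d\eta_J\,dp\,dk\,d\phi},\qquad 
\mathcal A=\langle\cos(\pi-\phi)\rangle=\frac{C_1}{C_0},
\tag{2.1}
$$

for large $\Delta$ at fixed $x_h$, $z$, $p/k$ and $k/k_0$.

Let $\bar\alpha=\alpha_sN_c/\pi$, $\beta_0=11N_c/3-2n_f/3$ and $\gamma=\frac12+i\nu$. For inclusive jets the NLL result is eq. (5) of [11]. With the energy scale $s_0=pk$ and with $\nu\to-\nu$, it reads

$$
C_n=\frac{4C_F}{N_c}\frac{\alpha_s^2x_hz}{p^2k^2}\int d\nu\left(\frac{k^2}{p^2}\right)^{i\nu}e^{\omega_n\Delta}
\left[H_nJ_n+i\bar\alpha^2\Delta\,\frac{\beta_0\chi_n}{8N_c}\,(H_n\partial_\nu J_n-J_n\partial_\nu H_n)\right],
\tag{2.2}
$$

$$
\omega_n=\bar\alpha\chi_n+\bar\alpha^2\left[\bar\chi_n+\frac{\beta_0\chi_n}{8N_c}\left(\frac{10}3-\chi_n+2\ln\frac{\mu_R^2}{pk}\right)\right].
\tag{2.3}
$$

Here $\chi_n=2\psi(1)-\psi(\gamma+\frac n2)-\psi(1-\gamma+\frac n2)$, and $\bar\chi_n$ is eq. (23) of [10]. The vertices are $H_n=H^{(0)}+\alpha_sH^{(1)}_n$ and $J_n=J^{(0)}+\alpha_sJ^{(1)}_n$, with

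$$
H^{(0)}=\int_{x_h}^1\frac{dx}{x}\left(\frac{x_h}{x}\right)^{2\gamma}\sum_a\frac{C_a}{C_F}f_a^{p}(x)\,D_a^h\!\left(\frac{x_h}x\right),\qquad
J^{(0)}[f]=\sum_a\frac{C_a}{C_F}f_a(z).
\tag{2.4}
$$

The colour charge $C_a$ is $C_F$ for quarks and $N_c$ for gluons. The corrections $H_n^{(1)}$ and $J_n^{(1)}[f]$ are the $\overline{\rm MS}$ vertices of [8] and [7], normalized as in (2.4). Both $J^{(0)}$ and $J^{(1)}_n$ are linear in the parton densities $f$ of the beam that produces the jet.

We shall need one consequence of high-energy factorization. By (2.2), the cross section for a quark to absorb transverse momentum $\vec l$ from the ladder is, per $d^2l$, a superposition of the functions $(l^2)^{\gamma-2}e^{in\phi_l}$. Suppose that some other system absorbs $\vec l$ and yields a jet in $dz\,d^2k/\pi$, at $w(\vec l,\vec k)$ times the rate for a quark. It then contributes to $J_n$ the amount

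$$
[w]_n=\int\frac{d^2l}{\pi}\left(\frac{l^2}{k^2}\right)^{\gamma-2}\cos n\theta\;w(\vec l,\vec k),
\tag{2.5}
$$

where $\theta$ is the angle between $\vec l$ and $\vec k$. The weight $w=\pi\delta^2(\vec l-\vec k)f_q(z)$ gives back the quark term of $J^{(0)}$.

We now require the jet to be the most backward one. The partons of the ladder are more forward than the jet. At NLL the requirement therefore affects only the two-parton term $a\to bc$ of the jet vertex [12]. Let the tagged parton $b$ carry $(\zeta,\vec k)$ and let $c$ carry $(\bar\zeta=1-\zeta,\ \vec k'=\vec l-\vec k)$. The event must be removed when $c$ is a separate and more backward jet:

$$
k_0<k'<k\bar\zeta/\zeta,\qquad \delta\eta^2+\delta\phi^2>R^2,
\tag{2.6}
$$

where $\delta\eta$ and $\delta\phi$ are the separations of $b$ and $c$.

The exchanged gluon can be absorbed by $b$, $c$ or $a$. With $\vec d=\bar\zeta\vec k-\zeta\vec k'$, the three terms add up to

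$$
-T_b\,\frac{\vec k'}{k'^2}+T_c\,\frac{\vec k}{k^2}-(T_b+T_c)\,\frac{\vec d}{d^2}.
$$

We square this using $2T_b\cdot T_c=C_a-C_b-C_c$, which gives the real-emission factor of [6]:

$$
\Omega_{abc}=\frac{l^2}{2k^2k'^2d^2}\Big[(C_b+C_c-C_a)d^2+(C_a+C_b-C_c)\bar\zeta^2k^2+(C_a+C_c-C_b)\zeta^2k'^2\Big].
$$

Let $\Theta$ be the indicator of the region (2.6), and let $P_{ba}$ be the unregularized splitting functions. The vertex $J^{(1)}_n$ must then be replaced by $J^{(1)}_n-\delta J_n$, with

$$
\delta J_n[f]=\frac1{2\pi C_F}\sum_{a,b}\int_z^1\frac{d\zeta}{\zeta}\,f_a(z/\zeta)\,P_{ba}(\zeta)\,[\Theta\,\Omega_{abc}]_n .
\tag{2.7}
$$

This integral is finite. The region (2.6) is bounded and excludes neighbourhoods of $k'=0$ and $\bar\zeta=0$. It also stays away from the zero of $d^2=2\zeta\bar\zeta kk'(\cosh\delta\eta-\cos\delta\phi)$. The remaining singularity, $d^2l/l$ at $l=0$, is integrable.

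## 3 Hadron-jet correlations in electroproduction

As in [14], we work in the $\gamma^*p$ centre-of-mass frame at small $x_{Bj}$ and average over the azimuth of the electron. After removing the photon flux, the cross section is $\sigma_T+\xi\sigma_L$. Here $\xi=2(1-y)/[1+(1-y)^2]$, and $y$ is the inelasticity. We set $\bar z=1-z$ and

$$
\epsilon^2=z\bar zQ^2,\quad \Pi=z^2+\bar z^2,\quad r=\frac{4\xi z\bar z}{\Pi},\quad s=r-1,\quad 
\kappa=\frac{\alpha N_c}{\pi}\sum_qe_q^2 .
\tag{3.1}
$$

The parameter $r$ measures the longitudinal component. It lies between 0 and 2 and does not depend on $Q^2$.

**The direct vertex.** In the direct Born term a quark is exchanged across the gap, which costs a factor $e^{-\Delta}$. The leading power starts at order $\alpha\alpha_s^2$, where the photon turns into a pair that absorbs a gluon.

Put $D=k^2+\epsilon^2$ and $D'=k'^2+\epsilon^2$. The probability of finding the quark in $dz\,d^2k/\pi$ is $\alpha N_ce_q^2/2\pi$ times $\Pi k^2/D^2$ for a transverse photon, and the same factor times $4z\bar z\epsilon^2/D^2$ for a longitudinal one [16]. The amplitudes for absorption by the quark and by the antiquark have opposite colour charges, and either parton may be the jet. Hence $w=\kappa\Pi A$, with

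$$
A=\left(\frac{\vec k}{D}+\frac{\vec k'}{D'}\right)^2+r\epsilon^2\left(\frac1D-\frac1{D'}\right)^2
=\frac{l^2}{DD'}+s\,\epsilon^2\left(\frac1D-\frac1{D'}\right)^2 .
\tag{3.2}
$$

The first form shows that $A\ge0$. The second follows from $2\vec k\cdot\vec k'=l^2-D-D'+2\epsilon^2$. For the most backward jet the vertex is $\kappa V_n$, where

$$
V_n=\Pi\,[A]_n-\Pi\,\big[\theta(k_0<k'<k\bar z/z)\,A\big]_n .
\tag{3.3}
$$

The second term is absent for inclusive jets. It also vanishes for $z\ge k/(k+k_0)$, which is the region of largest gaps at given $k$.

To compute the first term, define $m=k^2/D$, $\bar m=1-m$ and $B=D+l^2$. Then $D'=B-2kl\cos\theta$ and $2kl/B\le\sqrt m<1$, so we may expand in powers $(2kl\cos\theta)^{2h}$, with $2h=0,1,2,\dots$. The angular average of $(2\cos\theta)^{2h}\cos n\theta$ is $(2h)!/[j!(n+j)!]$ if $h=j+n/2$ for an integer $j\geq0$, and zero otherwise. The two radial integrals are Beta functions:

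$$
\begin{aligned}
\int dl^2\,\frac{(l^2)^{\gamma-1+h}}{B^{2h+1}}&=\frac{D^{\gamma-1-h}}{(2h)!}\,\Gamma(h+\gamma)\Gamma(h+1-\gamma),\\
\int dl^2\,(l^2)^{\gamma-2+h}\left[\frac{2h+1}{B^{2h+2}}-\frac{2}{DB^{2h+1}}+\frac{\delta_{h0}}{D^2}\right]
&=\frac{D^{\gamma-3-h}}{(2h)!}\,(h-\gamma)\Gamma(h+\gamma-1)\Gamma(h+2-\gamma).
\end{aligned}
\tag{3.4}
$$

For $h=0$ and $h=\frac12$ the bracket must be combined before integrating. It equals $l^4/(D^2B^2)$ and $-2l^2/(DB^3)$ respectively, and gives the stated values. For $h=\frac12$ one reads $(\frac12-\gamma)\Gamma(\gamma-\frac12)=-\Gamma(\gamma+\frac12)$. Thus, with $h=j+n/2$,

$$
[A]_n=m^{2-\gamma}\sum_{j\ge0}\frac{m^{h}}{j!(n+j)!}\Big[\Gamma(h+\gamma)\Gamma(h+1-\gamma)+s\,\bar m\,(h-\gamma)\Gamma(h+\gamma-1)\Gamma(h+2-\gamma)\Big].
\tag{3.5}
$$

Consider the limit $Q^2\to0$, that is $m\to1$. The first sum is a hypergeometric function of the type ${}_2F_1(a,b;a+b;m)$ and behaves as $-\ln\bar m+\chi_n$. In the second sum the coefficients of $s\bar m\,m^h$ tend to 1, so this sum tends to $s$. Therefore

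$$
[A]_n=\ln(k^2/\epsilon^2)+\chi_n+s+o(1).
\tag{3.6}
$$

**The resummed cross section.** The logarithm in (3.6) belongs to the quark density of the photon. We obtain this density at lowest order by integrating the splitting probability in $2-2e$ transverse dimensions. The transverse spin factor becomes $1-2z\bar z/(1-e)=\Pi-2ez\bar z+O(e^2)$. It multiplies the integral $1/e+\ln(\mu_F^2/\epsilon^2)-1$. The longitudinal term is finite and equals $r\Pi$. After $\overline{\rm MS}$ subtraction, the sum over quarks and antiquarks is $\kappa v$, with

$$
v=\Pi\left[\ln(\mu_F^2/\epsilon^2)+s\right]-2z\bar z .
\tag{3.7}
$$

Let $f^\gamma=f^{T}+\xi f^{L}$ be the NLO $\overline{\rm MS}$ parton densities of the virtual photon. **The resummed harmonics $C_n^{\rm NLL}$ are given by (2.2) with**

$$
\boxed{\;J_n=J^{(0)}[f^\gamma]+\alpha_s\big(J_n^{(1)}[f^\gamma]-\delta J_n[f^\gamma]\big)+\kappa\,(V_n-v).\;}
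\tag{3.8}
$$

At leading power in $e^{-\Delta}$ this formula has the following accuracy, where $L=\ln(k^2/Q^2)$.

(a) At any fixed $Q^2/k^2$, it contains all terms $\alpha\alpha_s^2(\alpha_s\Delta)^j$ with their exact $Q^2$ dependence.

(b) For $Q^2\ll k^2$, it contains all terms $\alpha\alpha_s^2L(\alpha_sL)^i(\alpha_s\Delta)^j$ and all terms $\alpha\alpha_s^2(\alpha_sL)^i(\alpha_s\Delta)^j$. This is complete NLL accuracy in both logarithms.

To show (a), note that $J^{(0)}[f^\gamma]=\kappa v+O(\alpha\alpha_s)$ at fixed $Q^2/k^2$. Hence $J_n=\kappa V_n+O(\alpha\alpha_s)$, which is the vertex derived above.

To show (b), we use collinear factorization,

$$
\sigma=\sum_af^\gamma_a\otimes\hat\sigma_a+\hat\sigma_\gamma ,
$$

which holds up to powers of $Q/k$. With $\mu_F\sim k$, all powers of $L$ are in $f^\gamma$. The NLO densities contain the series $\alpha L(\alpha_sL)^i$ and $\alpha(\alpha_sL)^i$. The partonic cross sections $\hat\sigma_a$ do not depend on the beam, so Sect. 2 gives their series $\alpha_s^2(\alpha_s\Delta)^j$ and $\alpha_s^3(\alpha_s\Delta)^j$. This accounts for the first two terms of (3.8).

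The cross section $\hat\sigma_\gamma$ contains no $L$ and starts at order $\alpha\alpha_s^2$. Only its leading series $\alpha\alpha_s^2(\alpha_s\Delta)^j$ is therefore needed. We find it by equating that series on the two sides of the factorization formula. The left side has vertex $\kappa V_n$, and the resolved term has vertex $\kappa v$. So $\hat\sigma_\gamma$ has vertex $\kappa\lim_{Q\to0}(V_n-v)$, which is the last term of (3.8). This establishes (b).

For inclusive jets, (3.6) and (3.7) give

$$
\lim_{Q\to0}(V_n-v)=\Pi\left[\ln(k^2/\mu_F^2)+\chi_n\right]+2z\bar z .
\tag{3.9}
$$

This can be checked independently. A real photon must reproduce the $C_F$ part of $g\to q\bar q$ in the NLO jet vertex, under the replacement $\alpha_sn_f/2\to\alpha N_c\sum e_q^2$. That part can be read from eqs. (36)–(37) of [10]. It agrees with (3.9), including the constant and the normalization $\kappa$.

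The kinematical constraints stressed in [14] are retained at fixed order by matching:

$$
C_n=C_n^{\rm NLO}+C_n^{\rm NLL}-C_n^{\rm NLL}\big|_{\rm NLO}.
\tag{3.10}
$$

The last term is (2.2) truncated at orders $\alpha_s^3f^\gamma$ and $\alpha\alpha_s^2$. Eq. (3.10) keeps the whole NLO result, including the quark-exchange Born term and the exact $2\to3$ kinematics. It adds the two series above.

**Comparison with hadron collisions at any gap.** From here on we work at the leading logarithmic accuracy (a), with fixed coupling, $t=\bar\alpha\Delta$ and $J_n=\kappa V_n$. Let $C_n^q(l)$ be the hadronic harmonics for $J_n=1$ and jet momentum $l$. The hadronic correlation $\mathcal A_{hh}(l)=C_1^q/C_0^q$ does not depend on the parton densities on the jet side.

Let $a_n(l)$ be the average of $A\cos n\theta$ over $\theta$, with the annulus in (3.3) removed. Since $C_n^q(l)/l$ is a superposition of the powers $(l^2)^{\gamma-2}$, eq. (2.5) gives

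$$
C_n^{\rm DIS}(k)=2\kappa\Pi k\int dl\,a_n(l)\,C_n^q(l).
$$

Consequently

$$
\mathcal A_{\rm DIS}=\int d\mu(l)\;c(l)\,\mathcal A_{hh}(l),\qquad c=\frac{a_1}{a_0},\qquad d\mu=\frac{a_0C_0^q\,dl}{\int a_0C_0^q\,dl}.
\tag{3.11}
$$

Both $A$ and the leading logarithmic cross section are non-negative, so $\mu$ is a probability measure and $|c|<1$ almost everywhere. Hence, at every gap,

$$
|\mathcal A_{\rm DIS}|<\sup_l|\mathcal A_{hh}(l)| .
$$

When the annulus is empty, $a_n$ is elementary. With $S=\sqrt{B^2-4k^2l^2}$ and $\tau=2kl/(B+S)$, the $n$-th harmonic of $1/D'$ is $\tau^n/S$. Differentiating with respect to $B$ gives that of $1/D'^2$, and

$$
a_n=\tau^n\left[\frac{l^2-2s\epsilon^2}{DS}+s\epsilon^2\,\frac{B+nS}{S^3}\right]+\delta_{n0}\frac{s\epsilon^2}{D^2}.
\tag{3.12}
$$

For example, at $r=1$ we have $c=\tau\le k/(\sqrt D+\epsilon)$, and the bound improves by this factor.

Eq. (3.11) also explains the fast decorrelation of the direct term seen in [14]. At order $\alpha\alpha_s^2$ there is no ladder emission, and $l$ is the transverse momentum of the fragmenting parton. The fixed-order correlation then tends at large gap to an average of $c(l)$, which is below one and independent of $\alpha_s$. In hadron collisions the departure from one is of order $\alpha_s\Delta$.

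For $Q^2\ll k^2$ and an empty annulus, (3.6) gives $C_n^{\rm DIS}=\kappa\Pi(\Lambda+\partial_t)C_n^q$, with $\Lambda=\ln(k^2/\epsilon^2)+s$. It follows that

$$
\mathcal A_{\rm DIS}=\mathcal A_{hh}+\frac{\partial_t\mathcal A_{hh}}{\Lambda+\partial_t\ln C_0^q}.
\tag{3.13}
$$

The denominator is positive, being proportional to $C_0^{\rm DIS}/C_0^q$. In this regime the DIS curve lies below the hadronic one exactly where the hadronic one is falling.

**The large-gap ratio.** Each $\chi_n(\nu)$ has a unique maximum at $\nu=0$ and behaves as $-2\ln|\nu|$ at infinity. The vertices are continuous in $\nu$ and bounded, by $H^{(0)}(0)$ and $V_0(0)$ respectively. Laplace's method therefore gives $C_n^{\rm DIS}/C_n^q\to\kappa V_n(0)$ as $t\to\infty$, and

$$
\frac{\mathcal A_{\rm DIS}}{\mathcal A_{hh}}\longrightarrow\rho=\frac{V_1(\nu=0)}{V_0(\nu=0)} .
\tag{3.14}
$$

The coupling, the parton densities, the fragmentation functions and the hadron momentum have all cancelled. Since $A\ge0$, we have $|\rho|<1$ for every $z$ and every $Q^2>0$. Formally, $\rho$ is also the exact ratio at any finite gap for the moments $\int dp\,p\,C_n$ taken at fixed $x_h$, because this integration selects $\nu=0$.

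Take now inclusive jets, or the most backward jet with $z\ge k/(k+k_0)$. Let $K$ and $E$ be the complete elliptic integrals of parameter $m$. They satisfy $2mK'=E/\bar m-K$ and $2mE'=E-K$. Put $\lambda=-\ln\bar m$ and set $\gamma=\frac12$ in (3.5).

- For $n=0$ the first sum is $2K$. The second has an extra factor $j+\frac12$ in each term, so it equals $s\bar m(K+2mK')=sE$.
- For $n=1$ the coefficients of the first sum are $1/(j+1)$. Those of the second are $-1$ for $j=0$ and $+1$ for $j\ge1$.

Therefore

$$
V_0(0)=\Pi\,m^{3/2}(2K+sE),\qquad V_1(0)=\Pi\,m\,[\lambda+s\,m(2m-1)],
\tag{3.15}
$$

$$
\boxed{\;\rho=\frac{-\ln(1-m)+(r-1)\,m(2m-1)}{\sqrt m\,\big[\,2K(m)+(r-1)E(m)\,\big]},\qquad m=\frac{k^2}{k^2+z\bar zQ^2}.\;}
\tag{3.16}
$$

As a check, we integrate $V_0(0)$ over the jet. Using $\int_0^1K\,dm/\sqrt{\bar m}=\pi^2/2$ and $\int_0^1E\,dm/\sqrt{\bar m}=\pi^2/4$, we find

$$
\int dz\int \frac{dk^2}{k^{3}}\,V_0(0)=\frac{\pi^3}{16Q}\,(9+2\xi).
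$$

This reproduces the known ratio $2/9$ of the inclusive longitudinal and transverse impact factors.

The ratio (3.16) has four properties.

(i) $0<\rho<1$, with $\rho\to1$ as $Q^2\to0$ and $\rho\to0$ as $Q^2\to\infty$.

(ii) If $r\ge\frac12$, then $\rho$ is a strictly decreasing function of $Q^2$ at fixed $y$, $z$ and $k$. Under the cut $y\le0.7$ of [14], the condition $r\ge\frac12$ holds throughout $0.2\le z\le0.8$.

(iii) For transverse photons alone, $r=0$, the ratio is not monotonic in $Q^2$.

(iv) For longitudinal photons alone, $\rho_L=\sqrt m\,(2m-1)/E$. This changes sign at $z\bar zQ^2=k^2$. At larger $Q^2$ the hadron and the jet tend to lie on the same side in azimuth.

To prove them, write $N=\lambda+sm(2m-1)$ for the numerator. Since $\lambda>m$ and $|s|\le1$, we have $N>0$. The two limits follow from $K,E\to\pi/2$ at $m=0$ and from $2K-\lambda\to4\ln2$ at $m=1$. This proves (i). Property (iv) is the ratio of the coefficients of $r$ in (3.15).

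For (ii), we must show that $\rho$ increases with $m$. With $u=K/E$, differentiation gives

$$
2m\bar m\,\frac{\rho'}{\rho}=\frac{2m[1+s\bar m(4m-1)]}{N}-\frac{2+s\bar m(2-u)}{2u+s}.
\tag{3.17}
$$

The last fraction decreases with $u$, since its derivative is $-[4(1+s\bar m)+s^2\bar m]/(2u+s)^2$. The differential equations for $K$ and $E$ give

$$
2mu'=(u-1)^2+m/\bar m,\qquad u(0)=1 .
$$

Hence $u'\ge1/(2\bar m)$ and $u\ge1+\lambda/2$. We insert this lower bound in (3.17) and clear the positive denominators. It then suffices to prove that $G=G_0+sG_1+s^2G_2$ is positive, where

$$
\begin{aligned}
G_0&=4m-2\bar m\lambda,\\
G_1&=\bar m\left[16m^2+(8m^2-2m-1)\lambda+\tfrac12\lambda^2\right],\\
G_2&=m\bar m\left[6m-1+\tfrac12(2m-1)\lambda\right].
\end{aligned}
$$

From $\lambda<2\sinh(\lambda/2)=m/\sqrt{\bar m}$ we get $\bar m\lambda<m\sqrt{\bar m}<m$ and $\bar m\lambda^2<m^2$. So $G_0>2m$. Using $2m-1\ge-\bar m$, we also get $G_2>-m\bar m$. Finally,

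$$
G_1+\bar m\lambda=\bar m\left[14m^2+8m^2\lambda+\tfrac12(\lambda-2m)^2\right]>0,
$$

so $G_1>-m$. For $0\le s\le1$ these bounds give $G>m(2-s-s^2)\ge0$.

For $s=-\sigma$ with $0\le\sigma\le\frac12$, the same inequalities give

$$
\frac Gm>4-\sqrt{\bar m}\left[2+\sigma(8m^2-2m-1)\right]-16\sigma m\bar m-\frac{\sigma m}2-\sigma^2\bar m .
$$

The right side is concave in $\sigma$ and is at least 2 at $\sigma=0$. At $\sigma=\frac12$ we use $4m\bar m\le1$ and $4m^2-m\le3m^2$ to bound it from below by $\frac74-\frac32\sqrt{\bar m}\,(1+2m^2)$. Now

$$
\bar m(1+2m^2)^2=\bar m+4m^2\bar m+4m^4\bar m\le1+\frac{4^5}{5^5}<\frac43 .
$$

The lower bound therefore exceeds $\frac74-\sqrt3>0$. This proves (ii).

For (iii), put $s=-1$ and $m=\frac12$, where $K=1.854$ and $E=1.351$, so that $u<\frac32$. The first fraction in (3.17) is $1/(2\ln2)<\frac34$, and the second exceeds $\frac78$. Thus $\rho'<0$ at this point. Since $\rho$ runs from 0 to 1, it is not monotonic, which proves (iii).

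The suppression in (3.16) is large. At $r=1$ and $z\bar zQ^2=k^2$, for example, $\rho=\ln2/[\sqrt2\,K(\frac12)]\simeq0.26$.

## 4 Conclusion

We have extended the NLO prediction for forward hadron-jet correlations in electroproduction to all orders in $\alpha_s\Delta$, with the most backward jet selection of [14]. The accuracy is NLL for $Q^2\ll k^2$, as in hadron collisions, and leading logarithmic with exact $Q^2$ dependence otherwise.

At leading logarithmic accuracy and asymptotically large gap, the decorrelation is always stronger than in hadron collisions with the same kinematics. Its growth with $Q^2$ is proved in the domain of (3.16) for $r\ge\frac12$. This growth relies on longitudinal photons and fails without them.

Three limitations remain.

- Complete NLL accuracy at $Q^2\sim k^2$ needs the $O(\alpha_s)$ correction to $V_n$, which we have not computed. It might be extracted from the NLO single-jet cross section of [18].
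- We have not resummed the BFKL logarithms of $1/z$, the endpoint logarithms, or the Sudakov logarithms of the region $Q^2\gg k^2$.
- We have not evaluated (3.10) numerically. The gaps available at HERA are far from asymptotic, so a comparison with data should use (3.10) rather than the limit (3.16).
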